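\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf A Short Proof of the Boundedness Criterion for Multilinear Fractional Integrals with Correlation Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion for the multilinear fractional integral with kernel $\prod_{i<j}|x_i-x_j|^{-\alpha_{ij}}$, $\alpha_{ij}\ge0$, to be bounded on a product of Lebesgue spaces. The criterion was stated by Shi, Wu and Yan. As Zhou, Yang and Wang recently showed, one of its conditions must be strengthened. We prove the corrected form for all exponents $1\le p_i\le\infty$, using only a dyadic decomposition, a spanning tree and H\"older's inequality. The endpoint estimates into $L^1$, $L^\infty$ and $BMO$ follow quickly.
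\end{abstract}

\section{Introduction}

A Riesz potential couples two points through a power of their distance. Coupling every pair among $N=k+1\ge2$ points of $\R^n$ gives the correlation kernel
\[
K(x_1,\dots,x_N)=\prod_{1\le i<j\le N}|x_i-x_j|^{-\alpha_{ij}},\qquad \alpha_{ij}\ge0,
\]
and with it the operator and the functional
\begin{align*}
T(f_1,\dots,f_k)(x_N)&=\int_{\R^{nk}}K(x_1,\dots,x_N)\prod_{i=1}^kf_i(x_i)\,dx_1\cdots dx_k,\\
\Lambda(f_1,\dots,f_N)&=\int_{\R^{nN}}K(x_1,\dots,x_N)\prod_{i=1}^Nf_i(x_i)\,dx_1\cdots dx_N.
\end{align*}
The problem is to decide when
\begin{equation}\label{main}
\Lambda(|f_1|,\dots,|f_N|)\le C\prod_{i=1}^N\|f_i\|_{p_i}
\end{equation}
holds for all $f_i\in L^{p_i}(\R^n)$. By duality, this says that $T$ maps $L^{p_1}\times\cdots\times L^{p_k}$ boundedly into $L^{p_N'}$. For $N=2$ it is the Hardy--Littlewood--Sobolev inequality.

Particular multilinear cases occur in the work of Christ \cite{Christ} on Fourier restriction, of Beckner \cite{Beckner} on conformally invariant inequalities, and of Grafakos and Kalton \cite{GK} on interpolation. The general problem was taken up by Shi, Wu and Yan \cite{SWY}. Zhou, Yang and Wang \cite{ZYW} have since corrected their criterion, and extended it to power weights at the origin and to powers of either sign.

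To state the result, put $S=\{1,\dots,N\}$ and, for $I\subseteq S$,
\[
P(I)=\sum_{i\in I}\frac1{p_i},\qquad
A(I)=\sum_{i,j\in I,\ i<j}\frac{\alpha_{ij}}n,\qquad
\delta(I)=|I|-P(I)-A(I).
\]
We call $I$ \emph{critical} if $\delta(I)=0$. In particular, the empty set is critical.

\begin{theorem}\label{thm1}
Let $\alpha_{ij}\ge0$ and $1\le p_i\le\infty$. The inequality \eqref{main} holds for some finite $C$ if and only if
\begin{itemize}
\item[(i)] $\delta(S)=0$;
\item[(ii)] $A(I)<|I|-1$ for every $I\subseteq S$ with $|I|\ge2$;
\item[(iii)] $\delta(I)\ge0$ for every $I\subseteq S$, and $P(J\setminus I)\ge1$ whenever $I\subsetneq J\subseteq S$ are both critical.
\end{itemize}
\end{theorem}

This is the case of \cite[Theorem 1.1]{ZYW} with no weights and nonnegative powers. It differs in one respect from \cite[Theorem 1.1]{SWY}, which is stated for $1<p_i<\infty$ and has, in our notation, the following condition in place of (iii).
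\begin{itemize}
\item[(iii$'$)] Every nonempty proper $I\subset S$ satisfies either (a) $\delta(I)>0$, or (b) $\delta(I)=0$, $P(S\setminus I)\ge1$ and $\delta(I\cup J)\ge0$ for all $J\subseteq S\setminus I$.
\end{itemize}
Assume (i) and (ii). Then every nonempty critical $J$ satisfies
\begin{equation}\label{auto}
P(J)=|J|-A(J)\ge1,
\end{equation}
so the case $I=\emptyset$ of (iii) is automatic. Hence (iii$'$) is exactly (iii) with the pairs $\emptyset\ne I\subsetneq J\subsetneq S$ left out. These pairs cannot be left out: the sufficiency statement of \cite{SWY} is false as printed. This was shown in \cite[Appendix A]{ZYW}, and Remark \ref{example} gives a short example. Theorem \ref{thm1} contains the whole necessity statement of \cite{SWY}, and the sufficiency statement in every case where it is true.

Our contribution is the proof of sufficiency. The argument of \cite{SWY}, modelled on Christ's appendix to \cite{Perry}, starts from the finiteness theorem for Brascamp--Lieb inequalities \cite{Barthe,BCCT}. It then applies multilinear real interpolation \cite{Janson}, H\"older's inequality in Lorentz spaces, and an induction over critical sets. The argument of \cite{ZYW} (see \S1.3 there) divides the configuration space into cells by running Kruskal's algorithm on the distances. It applies strong potential estimates along the selected edges, removes critical clusters by induction on the number of points, and finally sums over scales about the origin. That argument also covers weights and negative powers, which we do not treat.

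Here we attach a scale to every factor of the integrand. For $|x_i-x_j|^{-\alpha_{ij}}$ it is the volume $|x_i-x_j|^n$, and for $f_i$ it is the measure of a level set. We then sort \emph{all} these scales in a single list. One change of variables and one summation by parts reduce \eqref{main} to geometric series and H\"older's inequality for sequences. No induction or interpolation is needed, and critical sets require no separate case. No earlier inequality for fractional integrals is used, not even the case $N=2$.

The ingredients have a history. Functions and kernel factors are already put on an equal footing in the Brascamp--Lieb formulation of \cite{SWY}. Sorting the edges of a graph by scale is Hepp's method for Feynman integrals \cite{Hepp}; see also \cite{Panzer}. The tree is Kruskal's \cite{Kruskal}, and the summation by parts is the one behind the greedy algorithm for matroids \cite{Edmonds}. Kruskal's algorithm, and the cutting of a sum over scales at critical sets, are both used for the present problem in \cite{ZYW}. Lemma \ref{atoms} is the standard decomposition found, for example, in Keel and Tao \cite{KT}. The test functions in \S3 are of the kind used in \cite{BLO,ZYW}.

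Because Theorem \ref{thm1} allows $p_i=1$ and $p_i=\infty$, it also yields the endpoint theorem \cite[Theorem 1.2]{SWY}.

\begin{theorem}\label{thm2}
Let $\alpha_{ij}\ge0$, let $1<p_i<\infty$ for $i\le k$, and let $p_N\in\{1,\infty\}$. Assume {\rm(i)} and {\rm(ii)}. Assume also that $\delta(I)>0$ for every nonempty proper $I\subset S$, except for $I=\{N\}$ when $p_N=1$. Then
\[
\|T(f_1,\dots,f_k)\|_Y\le C\prod_{i=1}^k\|f_i\|_{p_i},\qquad f_i\in C_0^\infty(\R^n),
\]
where $Y=L^1$ if $p_N=\infty$ and $Y=BMO$ if $p_N=1$. If $p_N=1$ and $\sum_{i\le k}1/p_i\ge1$, one may take $Y=L^\infty$.
\end{theorem}

Throughout, $c$ and $C$ are positive constants that depend only on $n$, $N$ and the exponents, and $1/\infty=0$. We write $|\cdot|$ for both cardinality and Lebesgue measure, and $\chi_X$ for the indicator of $X$.

Two elementary lemmas are proved in \S2. The two directions of Theorem \ref{thm1} are proved in \S3 and \S4, and Theorem \ref{thm2} is deduced in \S5.

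\section{Preliminaries}

The first lemma writes an $L^p$ function in the same form as the dyadic decomposition of $|y|^{-n/p}$, but with coefficients in $\ell^p$.

\begin{lemma}\label{atoms}
Let $1\le p<\infty$, $f\ge0$ and $\|f\|_p=1$. There are measurable sets $X(t)\subset\R^n$ and numbers $a(t)\ge0$, $t\in\Z$, such that
\[
f\le\sum_{t\in\Z}a(t)\,2^{-t/p}\chi_{X(t)}\quad\text{a.e.},\qquad |X(t)|\le2^{t+1},\qquad \|a\|_{\ell^p}\le2.
\]
\end{lemma}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $f$, so that $|\{f>f^*(\tau)\}|\le\tau$ and $\int_0^\infty(f^*)^p=1$. Put
\[
X(t)=\{f^*(2^{t+1})<f\le f^*(2^t)\},\qquad a(t)=2^{t/p}f^*(2^t).
\]
Then $|X(t)|\le2^{t+1}$, and $f\le a(t)2^{-t/p}$ on $X(t)$. These sets cover almost all of $\{f>0\}$, since $f^*(2^t)\to0$ as $t\to\infty$ and $|\{f>f^*(2^t)\}|\to0$ as $t\to-\infty$. Finally, $a(t)^p\le2\int_{2^{t-1}}^{2^t}(f^*)^p$, so $\sum_ta(t)^p\le2$.
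\end{proof}

\begin{lemma}\label{sum}
Let $q_1,\dots,q_m\in[1,\infty]$ satisfy $\sum_s1/q_s\ge1$, and let $D_1,\dots,D_{m-1}>0$. For nonnegative sequences $a_1,\dots,a_m$ on $\Z$,
\[
\sum_{t\in\Z^m}\ \prod_{s=1}^ma_s(t_s)\prod_{s=1}^{m-1}2^{-D_s|t_{s+1}-t_s|}\le C\prod_{s=1}^m\|a_s\|_{\ell^{q_s}}.
\]
\end{lemma}

\begin{proof}
The $\ell^q$ norm decreases as $q$ grows, so we may assume $\sum_s1/q_s=1$. Use $t_1$ and the gaps $h_s=t_{s+1}-t_s$ as variables. For fixed gaps, H\"older's inequality bounds the sum of $\prod_sa_s(t_s)$ over $t_1$ by $\prod_s\|a_s\|_{\ell^{q_s}}$. What remains is the product of the convergent series $\sum_{h\in\Z}2^{-D_s|h|}$.
\end{proof}

\section{Necessity Part of Theorem \ref{thm1}}

Assume \eqref{main}. To prove (ii), let every $f_i$ be the indicator of the ball $B(0,2)$. Each factor of $K$ is bounded below on $B(0,2)^N$, so $\prod_{i,j\in I,\,i<j}|x_i-x_j|^{-\alpha_{ij}}$ is integrable over $B(0,2)^I$. Fix $i_0\in I$. This product is a positive homogeneous function of degree $-nA(I)$ of the differences $(x_j-x_{i_0})_{j\in I\setminus\{i_0\}}\in\R^{n(|I|-1)}$, and it is integrable near the origin of that space. Polar coordinates give $A(I)<|I|-1$.

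One family of functions gives both (i) and (iii). For $t\in\Z$ put
\begin{equation}\label{annuli}
U(t)=\{y\in\R^n:2^t\le|y|^n<2^{t+1}\},\qquad u_{i,t}=2^{-t/p_i}\chi_{U(t)}.
\end{equation}
Then $|U(t)|=c2^t$ and $\|u_{i,t}\|_{p_i}\le C$. Let $I\subseteq J\subseteq S$, and let $l\le t\le M$ be integers. Set $t_i=l$ on $I$, $t_i=t$ on $J\setminus I$, and $t_i=M$ on $S\setminus J$. If $x_i\in U(t_i)$ and $x_j\in U(t_j)$, then $|x_i-x_j|^n\le C2^{\max(t_i,t_j)}$. Therefore
\begin{equation}\label{test}
\Lambda(u_{1,t_1},\dots,u_{N,t_N})\ge c\,2^{\,l\delta(I)+t(\delta(J)-\delta(I))+M(\delta(S)-\delta(J))}.
\end{equation}
By \eqref{main}, the exponent on the right is bounded above. Taking $l=t=M\to\pm\infty$ gives $\delta(S)=0$. Taking $t=M=0$ and $l\to-\infty$ gives $\delta(I)\ge0$.

Now let $I\subsetneq J$ be critical, so that the exponent in \eqref{test} vanishes. Choose
\[
f_i=u_{i,1}\ \ (i\in I),\qquad f_i=\sum_{t=1}^Mu_{i,t}\ \ (i\in J\setminus I),\qquad f_i=u_{i,M}\ \ (i\notin J).
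\]
Expand $\Lambda$ and keep the $M$ terms in which all $i\in J\setminus I$ carry the same $t$. Each is at least $c$ by \eqref{test}. The annuli are disjoint, so \eqref{main} gives $cM\le CM^{P(J\setminus I)}$ for all $M\ge1$. Hence $P(J\setminus I)\ge1$. \qed

\begin{remark}\label{example}
Let $N=5$ and $p_i=4/3$ for all $i$. Let
\[
(\alpha_{12},\alpha_{23},\alpha_{34},\alpha_{45})=\frac n8\,(4,2,1,3),
\]
and let the other $\alpha_{ij}$ vanish. Then $\delta(I)=|I|/4-A(I)$ is the sum of the values of $\delta$ on the maximal intervals of consecutive integers in $I$. On the intervals with $1,2,3,4,5$ elements, listed from left to right, $8\delta$ takes the values
\[
(2,2,2,2,2),\quad(0,2,3,1),\quad(0,3,2),\quad(1,2),\quad(0).
\]
So $\delta\ge0$, and the critical sets are $\emptyset$, $\{1,2\}$, $\{1,2,3\}$ and $S$. Condition (i) holds, and (ii) follows from $A(I)\le|I|/4$. Condition (iii$'$) holds because $P(\{3,4,5\})>P(\{4,5\})=3/2$. But $P(\{3\})=3/4<1$, so (iii) fails, and with it \eqref{main}.
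\end{remark}

\section{Sufficiency Part of Theorem \ref{thm1}}

Assume (i)--(iii), and let $f_i\ge0$ and $\|f_i\|_{p_i}=1$. We must show that $\Lambda(f_1,\dots,f_N)\le C$.

Add a vertex $0$ to $S$ and put $x_0=0$. To each pair $e=ij$ with $0\le i<j\le N$ attach the variable $x_e=x_j-x_i$, a function $g_e$, a weight $w_e$ and an exponent $q_e$:
\[
\begin{array}{llll}
g_e=f_j,& w_e=1/p_j,& q_e=p_j&\quad\text{if } i=0,\\[2pt]
g_e=|\cdot|^{-\alpha_{ij}},& w_e=\alpha_{ij}/n,& q_e=\infty&\quad\text{if } i\ge1.
\end{array}
\]
Let $E$ be the set of pairs with $w_e>0$. For the other pairs $g_e\le1$ a.e., so
\begin{equation}\label{edges}
\Lambda(f_1,\dots,f_N)\le\int_{\R^{nN}}\prod_{e\in E}g_e(x_e)\,dx.
\end{equation}
We regard each $F\subseteq E$ as a graph on $\{0\}\cup S$. Let $r(F)$ be $N+1$ minus its number of components, and put
\[
w(F)=\sum_{e\in F}w_e,\qquad D(F)=r(F)-w(F).
\]
The hypotheses enter only through the next lemma.

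\begin{lemma}\label{graph}
{\rm(a)} $D(F)\ge0$ for all $F\subseteq E$. Moreover $D(\emptyset)=D(E)=0$ and $r(E)=N$.

{\rm(b)} If $F\subsetneq F'\subseteq E$ and $D(F)=D(F')=0$, then $\sum_{e\in F'\setminus F}1/q_e\ge1$.
\end{lemma}

\begin{proof}
Let the components of $F$ be $\{0\}\cup I$ and $I_1,\dots,I_d$. Then $r(F)=|I|+\sum_j(|I_j|-1)$ and $w(F)\le P(I)+A(I)+\sum_jA(I_j)$. By (ii) and (iii),
\begin{equation}\label{deficit}
D(F)\ge\delta(I)+\sum_{j=1}^d\big(|I_j|-1-A(I_j)\big)\ge0.
\end{equation}
By (i) we have $w(E)=N\ge r(E)$, which completes (a).

Suppose $D(F)=0$. By \eqref{deficit} and (ii), $I$ is critical and each $I_j$ is a single vertex. Since the weights are positive, equality in the bound for $w(F)$ forces $F$ to consist of all edges of $E$ inside $\{0\}\cup I$. In particular $I$ determines $F$, and $\sum_{e\in F}1/q_e=P(I)$. Thus the graphs in (b) come from critical sets $I\subsetneq I'$, and the sum in (b) equals $P(I'\setminus I)\ge1$.
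\end{proof}

\noindent{\bf Step 1. Decomposition.}
For each $e\in E$ we have
\[
g_e\le\sum_{t\in\Z}a_e(t)\,2^{-w_et}\chi_{X_e(t)}\quad\text{a.e.},\qquad |X_e(t)|\le C2^t,\qquad \|a_e\|_{\ell^{q_e}}\le2.
\]
For the functions $f_j$ this is Lemma \ref{atoms}. For the kernel factors, take $a_e\equiv1$ and let $X_e(t)$ be the annulus $U(t)$ of \eqref{annuli}. By \eqref{edges} and Tonelli's theorem,
\begin{equation}\label{expand}
\Lambda(f_1,\dots,f_N)\le\sum_{t\in\Z^E}|\Omega(t)|\prod_{e\in E}a_e(t_e)\,2^{-w_et_e},
\end{equation}
where $\Omega(t)=\{x\in\R^{nN}:x_e\in X_e(t_e)\text{ for all }e\in E\}$.

There are only finitely many ways to list the edges as $e_1,\dots,e_m$. So it suffices to fix one list and bound the part of \eqref{expand} with $t_{e_1}\le\dots\le t_{e_m}$. We write $t_s,a_s,w_s,q_s$ for the quantities attached to $e_s$, and put
\[
F_s=\{e_1,\dots,e_s\},\qquad D_s=D(F_s),\qquad 0\le s\le m.
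\]

\medskip\noindent{\bf Step 2. The spanning tree.}
The difference $r(F_s)-r(F_{s-1})$ is $1$ if $e_s$ joins two components of $F_{s-1}$, and $0$ otherwise. The edges of the first kind contain no cycle, and there are $r(E)=N$ of them. So they form a spanning tree $\mathcal T$ of $\{0\}\cup S$.

The linear map $x\mapsto(x_e)_{e\in\mathcal T}$ preserves Lebesgue measure on $\R^{nN}$. Indeed, list the vertices by their distance from $0$ in $\mathcal T$, and match each with the edge to its parent; the matrix is then triangular with diagonal entries $\pm1$. Hence
\[
|\Omega(t)|\le\prod_{e\in\mathcal T}|X_e(t_e)|\le C\prod_{s=1}^m2^{(r(F_s)-r(F_{s-1}))t_s}.
\]
Now $r(F_s)-r(F_{s-1})-w_s=D_s-D_{s-1}$ and $D_0=D_m=0$. Summation by parts gives
\[
|\Omega(t)|\prod_{s=1}^m2^{-w_st_s}\le C\prod_{s=1}^m2^{(D_s-D_{s-1})t_s}=C\prod_{s=1}^{m-1}2^{-D_s(t_{s+1}-t_s)}.
\]
Since $t_1\le\dots\le t_m$, our part of \eqref{expand} is at most
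\begin{equation}\label{chain}
C\sum_{t\in\Z^m}\ \prod_{s=1}^ma_s(t_s)\prod_{s=1}^{m-1}2^{-D_s|t_{s+1}-t_s|}.
\end{equation}

\medskip\noindent{\bf Step 3. Summation.}
Let $0=s_0<s_1<\dots<s_L=m$ be the indices with $D_s=0$. At these indices nothing in \eqref{chain} couples $t_s$ to $t_{s+1}$. So \eqref{chain} is a product of $L$ sums, one for each block of variables $t_s$ with $s_{j-1}<s\le s_j$. By Lemma \ref{graph}(a), $D_s>0$ for $s_{j-1}<s<s_j$. By Lemma \ref{graph}(b), $\sum_{s_{j-1}<s\le s_j}1/q_s\ge1$. Lemma \ref{sum} therefore applies to every block, and \eqref{chain} is at most $C\prod_s\|a_s\|_{\ell^{q_s}}\le C$. This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

If $p_N=\infty$, the only critical sets are $\emptyset$ and $S$, so (iii) holds by \eqref{auto}. Theorem \ref{thm1} with $f_N\equiv1$ gives the $L^1$ estimate.

If $p_N=1$, the critical sets are $\emptyset$, $\{N\}$ and $S$. By \eqref{auto}, condition (iii) reduces to $\sum_{i\le k}1/p_i\ge1$. When this holds, Theorem \ref{thm1} and duality give the $L^\infty$ estimate.

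It remains to prove the $BMO$ estimate for $p_N=1$. Write $x=(x_1,\dots,x_k)$, $Tf=T(f_1,\dots,f_k)$ and $B=B(0,1)$. For $i\le k$ and a small $\varepsilon\in(0,1/n)$, put
\[
K_i(x,y)=K(x,y)\,|x_i-y|^{-n\varepsilon}.
\]
This is a correlation kernel, with $\alpha_{iN}$ increased by $n\varepsilon$. Replace $1/p_N$ by $1-\varepsilon$ at the same time. Then $\delta(I)$ increases by $\varepsilon$ if $N\in I$ and $i\notin I$, and is otherwise unchanged. So (i) still holds, $\delta$ is now positive on all nonempty proper subsets, and (ii) persists if $\varepsilon$ is small. By \eqref{auto} and Theorem \ref{thm1},
\begin{equation}\label{perturb}
\int_B\int_{\R^{nk}}K_i(x,y)\prod_{j=1}^k|f_j(x_j)|\,dx\,dy\le C\prod_{j=1}^k\|f_j\|_{p_j}.
\end{equation}
Since $f_1$ has compact support, the case $i=1$ shows in particular that $Tf$ is integrable on $B$.

We claim that, for $y,z\in B$ and almost every $x$,
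\begin{equation}\label{osc}
|K(x,y)-K(x,z)|\le C\sum_{i=1}^k\big(K_i(x,y)+K_i(x,z)\big).
\end{equation}
If $|x_i|\le2$ for some $i$, then $K\le3K_i$ at both $(x,y)$ and $(x,z)$, and \eqref{osc} follows. Otherwise, for every $\xi\in B$ and every $i$, the distance $|x_i-\xi|$ is comparable to $|x_i-y|$, which exceeds $1$. Hence
\[
|\nabla_\xi K(x,\xi)|\le CK(x,y)\sum_i|x_i-y|^{-1}\le C\sum_iK_i(x,y),
\]
and \eqref{osc} follows from the mean value theorem.

Combining \eqref{perturb} and \eqref{osc}, we obtain
\[
\frac1{|B|^2}\int_B\int_B|Tf(y)-Tf(z)|\,dy\,dz\le C\prod_{j=1}^k\|f_j\|_{p_j}.
\]
The operator $T$ commutes with translations. By (i) with $p_N=1$, the two sides also scale in the same way under dilations. So the estimate holds on every ball with the same constant, which is the $BMO$ bound. \qed

\end{document}
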